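# A short self-contained proof of the Lecué–Mendelson oracle inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lecué and Mendelson bounded the excess risk of least squares over a convex subgaussian class by two fixed points of the local Gaussian width. Their proof rests on chaining bounds for quadratic and multiplier processes and on the majorizing measure theorem. We prove the full theorem, with explicit constants, from two elementary lemmas. The first is Talagrand's subgaussian comparison inequality, which we derive from a self-improving bound $M\le\sqrt{KM}$. The second says that the gap between true and empirical risk has subgaussian increments once it is clipped from below.

## 1. Introduction

### Setting

Let $(X_i,Y_i)_{i\le N}$ be independent copies of $(X,Y)$. Let $\mu$ be the law of $X$, and write $\|\cdot\|$ for the norm of $L_2(\mu)$. Write $P_N$ for the average over the sample, and put
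$$R(f)=\mathbb E(Y-f(X))^2,\qquad R_N(f)=P_N(Y-f(X))^2 .$$
Given a class $\mathcal F\subset L_2(\mu)$, let $f^*$ minimize $R$ and let $\hat f$ minimize $R_N$ over $\mathcal F$.

Let $\|U\|_{\psi_2}=\inf\{c>0:\mathbb Ee^{U^2/c^2}\le2\}$. The class is *$L$-subgaussian*, with $L\ge1$, if $\|f-h\|_{\psi_2}\le L\|f-h\|$ for all $f,h\in\mathcal F\cup\{0\}$.

The Gaussian width of a finite set $T\subset\mathbb R^n$ is $w(T)=\mathbb E\max_{t\in T}\langle g,t\rangle$, where $g$ is a standard Gaussian vector. This also defines $w(T)$ for finite $T\subset L_2(\mu)$, whose span is a Euclidean space. Set
$$\omega(\rho)=\sup\{w(T):\ T\subset\mathcal F-\mathcal F\text{ finite},\ \|t\|\le\rho\text{ for all }t\in T\},$$
$$s^*(\eta)=\inf\{\rho>0:\omega(\rho)\le\eta\rho^2\sqrt N\},\qquad r^*(Q)=\inf\{\rho>0:\omega(\rho)\le Q\rho\sqrt N\}.$$
As in [1], the last two sets are assumed nonempty.

We use the usual separability convention, left implicit in [1]: there is a countable $\mathcal F_0\subset\mathcal F$ such that, almost surely, every $f\in\mathcal F$ is the limit of a sequence in $\mathcal F_0$ both in $L_2(\mu)$ and at $X_1,\dots,X_N$. Some such convention is necessary, since otherwise functions could be altered on null sets to interpolate the data.

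### The theorem

The following is Theorem A of [1], with the constants $c_1=c_2=1/512$, $c_3=L$ and $c_4=85$, and with the prefactor $3$ in place of $6$.

**Theorem A.** *Let $\mathcal F$ be convex and $L$-subgaussian, and let $\|Y-f^*(X)\|_{\psi_2}\le\sigma$. Put $\eta=1/(512L\sigma)$, $Q=1/(512L^2)$, $s^*=s^*(\eta)$ and $r^*=r^*(Q)$.*

1. *If $\sigma\ge Lr^*$, then $R(\hat f)\le R(f^*)+(s^*)^2$ with probability at least $1-3\exp(-85N\eta^2(s^*)^2)$.*
2. *If $\sigma\le Lr^*$, then $R(\hat f)\le R(f^*)+(r^*)^2$ with probability at least $1-3\exp(-85NQ^2)$.*

*Hence $R(\hat f)\le R(f^*)+\max\{s^*,r^*\}^2$ with probability at least $1-3\exp(-85N\min\{\eta s^*,Q\}^2)$.*

When $\sigma=0$, the statement is to be read as part 2. The noise $Y-f^*(X)$ may depend on $X$ and need not be centered. Both parts follow from one estimate.

**Theorem 1.** *Under the same assumptions, let $\rho>0$ and $b=\sigma+L\rho$, and suppose that*
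$$256\,L\,b\,\omega(\rho)\le\rho^2\sqrt N. \tag{1}$$
*Then, with probability at least $1-3\exp\big(-N\rho^2/(768L^2b^2)\big)$, every $f\in\mathcal F$ with $R_N(f)\le R_N(f^*)$ satisfies $R(f)<R(f^*)+\rho^2$.*

### Earlier proofs

The proof in [1] splits the excess loss into a quadratic part and a multiplier part. It depends on three substantial results, whose present state is as follows.

* **The quadratic process.** The bound used in [1] comes from generic chaining [2, 3, 4]. Simpler substitutes are Mendelson's small-ball method [5] and the argument of Liaw, Mehrabian, Plan and Vershynin [6]. The latter follows Schechtman [7] and shows that the centered empirical norm has subgaussian increments. Both substitutes need Talagrand's theorem to reach the Gaussian width.
* **The multiplier process.** When the noise is independent of $X$, one can condition on it. For dependent noise, the proofs I know are dedicated chaining arguments [4, 8].
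* **Talagrand's majorizing measure theorem [9]**, or its consequence, the subgaussian comparison inequality. Van Handel [10] gave a short proof by a contraction principle. Liu [11] reduced it to the Dudley–Fernique theorem for stationary processes; see also [12]. Zadik [13] and Pathak and Zhivotovskiy [14, 15] use an integral formula for the width, mutual information estimates and Liu's minimax duality. The comparison inequality then follows from the chaining upper bound. The very short proof of the convex-order version by Song and Talagrand [16] takes [9] as an input.

The simplest earlier route that I know combines one argument from each of these three groups.

### What is new

There are two changes.

1. Lemma 2 proves the comparison inequality directly, in a form that includes the tail bound. It uses a Gaussian change of variables and the inequalities of Jensen and Cauchy–Schwarz. It needs no nets, partitions, chaining functionals, Sudakov minoration, Gaussian concentration, mutual information or minimax theorem.
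2. Lemma 3 replaces the quadratic and multiplier processes by a single clipped process with subgaussian increments. Lemma 2 is applied once, and dependent noise requires no extra argument.

To my knowledge, the proof of Lemma 2 and this use of clipping are new. Several ingredients are borrowed. Inequality (4) is a one-step form of the integral formula in [13, 14], and the idea of playing it against the cost of a Gaussian shift comes from [13, 15]. Inequality (6) is the Gaussian case of the change-of-measure inequality used in PAC-Bayesian analysis [17]. The two-regime argument in Lemma 3 is modeled on [6]. Localization by convexity is standard.

Sections 2–4 are the complete proof and invoke none of the cited results.

## 2. The comparison inequality

**Lemma 2.** *Let $T\subset\mathbb R^n$ be finite and let $K\ge1$. Suppose the random variables $(Z_t)_{t\in T}$ satisfy*
$$\mathbb Ee^{\lambda(Z_t-Z_u)}\le Ke^{\lambda^2|t-u|^2/2}\qquad(t,u\in T,\ \lambda>0). \tag{2}$$
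*Then for all $u\in T$ and $\lambda>0$,*
$$\mathbb E\max_{t\in T}e^{\lambda(Z_t-Z_u)-3\lambda^2|t-u|^2}\le Ke^{32\lambda w(T)}.$$

*Proof.* Take $g$ independent of $Z$, and write $\mathbb E_g$ for the average over $g$ alone. Define
$$\varphi_\lambda(t)=\mathbb E_g\max_{v\in T}\Big\{\langle g,v-t\rangle-\frac\lambda4|v-t|^2\Big\},$$
$$S_\lambda(u)=\max_{t\in T}\big\{Z_t-Z_u-3\lambda|t-u|^2-32\varphi_\lambda(t)\big\},\qquad M=\sup_{\lambda>0,\ u\in T}\mathbb Ee^{\lambda S_\lambda(u)}.$$
Since $0\le\varphi_\lambda\le w(T)$, it suffices to prove $M\le K$. Bounding the maximum of exponentials by their sum gives $M\le K|T|<\infty$. It is therefore enough to prove $M\le\sqrt{KM}$.

Fix $\lambda$ and $u$. For $v\in T$ put
$$H(v)=Z_v-Z_u-\lambda|v-u|^2+S_{2\lambda}(v).$$
By Cauchy–Schwarz and (2),
$$\mathbb Ee^{\lambda H(v)}\le\Big(\mathbb Ee^{2\lambda(Z_v-Z_u)-2\lambda^2|v-u|^2}\Big)^{1/2}\Big(\mathbb Ee^{2\lambda S_{2\lambda}(v)}\Big)^{1/2}\le\sqrt{KM}. \tag{3}$$
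We will bound $e^{\lambda S_\lambda(u)}$ by an average of the variables $e^{\lambda H(v)}$, with weights that do not depend on $Z$.

Let $\pi(x)$ be the point of $T$ nearest to $x$, with ties broken by a fixed order. Fix $t\in T$. The point $v=\pi(t+g/\lambda)$ maximizes $\langle g,v-t\rangle-\frac\lambda2|v-t|^2$, so it attains the maximum in $\varphi_{2\lambda}(t)$. Using it as a candidate in $\varphi_\lambda(t)$ gives
$$\varphi_{2\lambda}(t)+\frac\lambda4\,\mathbb E_g|\pi(t+g/\lambda)-t|^2\le\varphi_\lambda(t). \tag{4}$$

Next use $t$ as a candidate in $S_{2\lambda}(v)$. Since $|v-u|^2\le2|t-u|^2+2|v-t|^2$, we get, for every $v\in T$,
$$H(v)\ge Z_t-Z_u-2\lambda|t-u|^2-8\lambda|v-t|^2-32\varphi_{2\lambda}(t).$$
Substitute $v=\pi(t+g/\lambda)$, average over $g$, and apply (4):
$$\mathbb E_gH(\pi(t+g/\lambda))\ge Z_t-Z_u-2\lambda|t-u|^2-32\varphi_\lambda(t). \tag{5}$$

Finally we move the center of the Gaussian from $t$ to $u$. For bounded measurable $F$ and $a\in\mathbb R^n$, a change of variables and Jensen's inequality give
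$$\mathbb E_ge^{F(g)}=\mathbb E_ge^{F(g+a)-\langle a,g\rangle-|a|^2/2}\ge e^{\mathbb E_gF(g+a)-|a|^2/2}. \tag{6}$$
With $Z$ fixed, take $F(x)=\lambda H(\pi(u+x/\lambda))$ and $a=\lambda(t-u)$. By (5),
$$\mathbb E_ge^{\lambda H(\pi(u+g/\lambda))}\ge\exp\Big(\lambda\big[Z_t-Z_u-3\lambda|t-u|^2-32\varphi_\lambda(t)\big]\Big).$$
The left side does not depend on $t$, so it is at least $e^{\lambda S_\lambda(u)}$. Taking the expectation over $Z$ and using (3) gives $\mathbb Ee^{\lambda S_\lambda(u)}\le\sqrt{KM}$. Hence $M\le\sqrt{KM}$. ∎

For $K=1$, Jensen's inequality and $\lambda\downarrow0$ give $\mathbb E\max_t(Z_t-Z_u)\le32\,w(T)$, the usual form of Talagrand's inequality. The single step from $\lambda$ to $2\lambda$ does the work of chaining.

## 3. The clipped gap has subgaussian increments

For $b>0$ and a square-integrable function $U$ of $(X,Y)$, put
$$D(U)=\max\{\mathbb EU^2-P_NU^2,\ -b^2\}.$$

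**Lemma 3.** *If $\|U\|_{\psi_2},\|U'\|_{\psi_2}\le b$ and $\|U-U'\|_{\psi_2}\le\delta$, then for all $\lambda>0$,*
$$\mathbb Ee^{\lambda(D(U)-D(U'))}\le2e^{8\lambda^2b^2\delta^2/N}.$$

*Proof.* The case $\delta=0$ is trivial, and by scaling we may take $b=1$. Put
$$V=\frac{U-U'}{\delta},\qquad W=\frac{U^2-U'^2}{2\delta},\qquad\Delta=\frac{D(U)-D(U')}{2\delta}.$$
With $\theta=2\lambda\delta/N$, the claim reads $\mathbb Ee^{\theta N\Delta}\le2e^{2N\theta^2}$.

We have $|W|=|V|\,|U+U'|/2\le V^2/2+U^2/4+U'^2/4$. Convexity of the exponential gives $\mathbb Ee^{|W|}\le2$. By Jensen's inequality, $\mathbb E|W|$, $\mathbb EU^2$ and $\mathbb EU'^2$ are all at most $\log2$.

*Case $\theta\le1$.* The map $x\mapsto\max\{x,-1\}$ is nondecreasing and $1$-Lipschitz, so
$$\Delta\le\max\{0,\ \mathbb EW-P_NW\}.$$
The power series gives $e^{-\theta x}\le1-\theta x+\theta^2(e^{|x|}-1)$. Hence $\mathbb Ee^{-\theta W}\le e^{-\theta\mathbb EW+\theta^2}$. By independence, $\mathbb Ee^{\theta N\Delta}\le1+e^{N\theta^2}\le2e^{2N\theta^2}$.

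*Case $\theta\ge1$.* For $m\in[0,1]$, the function $\max\{m-x^2,-1\}$ is $1$-Lipschitz in $m$. It is $2\sqrt2$-Lipschitz in $x$, because it is constant for $x^2\ge2$. Compare its values at $(m,x)=(\mathbb EU^2,\sqrt{P_NU^2})$ and at the corresponding point for $U'$. The triangle inequality in $L_2(P_N)$ gives
$$\Delta\le|\mathbb EW|+\sqrt{2P_NV^2}.$$
Thus $\theta\Delta\le\theta\log2+\theta^2/2+P_NV^2$. Since $\mathbb Ee^{NP_NV^2}\le2^N$ and $2\log2+\frac12<2$,
$$\mathbb Ee^{\theta N\Delta}\le e^{N(\theta\log2+\theta^2/2+\log2)}\le e^{2N\theta^2}.\qquad∎$$

## 4. Proofs of the theorems

### Proof of Theorem 1

Let $\mathcal B=\{f\in\mathcal F:\|f-f^*\|\le\rho\}$, and put
$$D_f=\max\{R(f)-R_N(f),-b^2\},\qquad\Gamma=\sup_{f\in\mathcal B}(D_f-D_{f^*}),\qquad\kappa=\frac{4Lb}{\sqrt N}.$$
Almost surely, the supremum is unchanged if $\mathcal B$ is replaced by the countable set $\mathcal B\cap\mathcal F_0$. To see this, move $f$ slightly toward $f^*$ and then approximate it from $\mathcal F_0$.

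For $f,h\in\mathcal B$, the residuals $Y-f(X)$ and $Y-h(X)$ have $\psi_2$-norm at most $b$. Their difference has $\psi_2$-norm at most $L\|f-h\|$. By Lemma 3, the process $Z_{f-f^*}=D_f/\kappa$ satisfies (2) with $K=2$.

Apply Lemma 2 with $u=0$ to finite subsets of $\mathcal B-f^*$ containing $0$. These have width at most $\omega(\rho)$, so monotone convergence gives
$$\mathbb Ee^{\lambda\Gamma/\kappa}\le2e^{32\lambda\omega(\rho)+3\lambda^2\rho^2}.$$
Condition (1) says that $32\,\omega(\rho)\le\rho^2/(2\kappa)$. Markov's inequality with $\lambda=1/(12\kappa)$ yields
$$\mathbb P(\Gamma\ge\rho^2)\le2p,\qquad p:=e^{-\rho^2/(48\kappa^2)}=e^{-N\rho^2/(768L^2b^2)}.$$
Since $\|Y-f^*(X)\|_{\psi_2}\le b$ and $\rho\le Lb$, Markov's inequality also gives
$$\mathbb P(R_N(f^*)>b^2)\le(2/e)^N\le p.$$
So, with probability at least $1-3p$,
$$\Gamma<\rho^2\qquad\text{and}\qquad D_{f^*}=R(f^*)-R_N(f^*). \tag{7}$$

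Suppose that (7) holds and that some $f\in\mathcal F$ has $R_N(f)\le R_N(f^*)$ and $R(f)\ge R(f^*)+\rho^2$. Move $f$ along the segment toward $f^*$ until $R(f)=R(f^*)+\rho^2$. The inequality $R_N(f)\le R_N(f^*)$ persists, because $R_N$ is convex.

The derivative of $\tau\mapsto R(f^*+\tau(f-f^*))$ at $0$ equals $R(f)-R(f^*)-\|f-f^*\|^2$. It is nonnegative by the minimality of $f^*$, so $f\in\mathcal B$. But then
$$\Gamma\ge D_f-D_{f^*}\ge R(f)-R_N(f)-R(f^*)+R_N(f^*)\ge\rho^2,$$
which contradicts (7). ∎

### Proof of Theorem A

The function $\omega$ is nondecreasing. The ratio $\omega(\rho)/\rho$ is nonincreasing, because $\mathcal F-\mathcal F$ is closed under multiplication by scalars in $[0,1]$. Hence, for $\rho>0$,
$$\omega(\rho)\le\eta\rho^2\sqrt N\ \text{ if }\rho\ge s^*,\qquad\omega(\rho)\le Q\rho\sqrt N\ \text{ if }\rho\ge r^*. \tag{8}$$

*Part 1.* At $\rho=\sigma/L\ge r^*$ we have $Q\rho=\eta\rho^2$, so (8) gives $s^*\le\sigma/L$. If $s^*=0$, the claim is vacuous. Otherwise take $\rho=s^*$. Then $b\le2\sigma$, so (8) implies (1). Theorem 1 applies, and its exponent satisfies
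$$\frac{N\rho^2}{768L^2b^2}\ge\frac{512^2}{3072}N\eta^2\rho^2\ge85N\eta^2(s^*)^2.$$

*Part 2.* Take any $\rho>r^*$. Then $b\le2L\rho$, so (8) again implies (1). The exponent is at least $N/(3072L^4)\ge85NQ^2$. This bound does not depend on $\rho$, so we may let $\rho\downarrow r^*$. This includes the case $r^*=0$. ∎

## 5. The companion lower bound

Lecué and Mendelson pair Theorem A with a lower bound, their Theorem A′ (stated precisely as Theorem 3.1 of [1]). For completeness we note that it follows from Le Cam's classical two-point method [18, Chapter 2], without Gaussian isoperimetry. No novelty is claimed for this section.

**Proposition 4.** *Let $\mathcal F$ be star-shaped about one of its points, and let $\sigma>0$ and $0<\delta\le1/4$. Consider the targets $Y=f(X)+\xi$, where $f\in\mathcal F$ and $\xi\sim\mathcal N(0,\sigma^2)$ is independent of $X$. Suppose that, for each such target, a procedure $\tilde f$ has excess risk $\|\tilde f-f\|^2\le\varepsilon$ with probability at least $1-\delta$. Then*
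$$\varepsilon\ge\min\Big\{\frac{\sigma^2\log(1/\delta)}{5N},\ \frac{\operatorname{diam}(\mathcal F)^2}{4}\Big\}.$$

*Proof.* We may assume $2\sqrt\varepsilon<\operatorname{diam}(\mathcal F)$. Take $d$ strictly between these two numbers. Contracting two distant points toward the center of the star gives $f,h\in\mathcal F$ with $\|f-h\|=d$.

Let $p,q$ be the corresponding densities of the sample, and put $A=\int\sqrt{pq}$. A Gaussian integral and Jensen's inequality give
$$A=\big(\mathbb Ee^{-(f-h)^2(X)/(8\sigma^2)}\big)^N\ge e^{-Nd^2/(8\sigma^2)}.$$
The event $\|\tilde f-f\|^2\le\varepsilon$ has probability at least $1-\delta$ under $p$ and at most $\delta$ under $q$. By Cauchy–Schwarz,
$$1-2\delta\le\tfrac12\int|\sqrt p-\sqrt q|\,(\sqrt p+\sqrt q)\le\sqrt{1-A^2}.$$
Thus $e^{-Nd^2/(4\sigma^2)}\le4\delta(1-\delta)\le\delta^{1/5}$. The last step holds because $4\delta^{4/5}(1-\delta)$ increases on $(0,1/4]$ and is less than $1$ at $1/4$. Let $d\downarrow2\sqrt\varepsilon$. ∎
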